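\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title[Solvable SNS with several conserved quantities]{Solvable stationary non equilibrium states with several conserved quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve a boundary driven chain of Kipnis--Marchioro--Presutti type whose conserved quantity takes values in a symmetric cone. Examples are positive definite matrices and a gas whose collisions conserve mass, momentum and energy. For every pair of reservoirs we find the invariant measure, prove the large deviation principle for the profile, and express the non local rate functional through a matrix boundary value problem. There is a sharp dichotomy. If the reservoirs are comparable in the order of the cone, the invariant measure is a mixture of local equilibria and the rate functional is differentiable. If they are not, as for the gas under an arbitrarily small shear, no such mixture exists and there is a Lagrangian phase transition. The proofs rest on a two-layer Gibbs representation that remains positive when the hidden temperatures cease to exist.
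\end{abstract}

\maketitle

\section{Introduction}

A diffusive system placed between two unequal reservoirs settles in a stationary non equilibrium state (SNS). No analogue of the Gibbs formula describes such a state, and much of what is known about it comes from a short list of solvable chains. Nearly all of them transport one scalar. A fluid transports mass, momentum and energy together, and it can be driven by shear as well as by a difference of temperatures. It is natural to ask for a solvable SNS of this kind, and to ask which features of the scalar solutions survive.

On the {\it macroscopic} side, the main object is the rate functional for large deviations of the profile, which serves as a free energy. It was computed for the symmetric exclusion process in \cite{DLS}. For the Kipnis--Marchioro--Presutti (KMP) model \cite{KMP} it was derived in \cite{BGL} within Macroscopic Fluctuation Theory (MFT) \cite{MFT}. In both cases it is non local and involves one auxiliary scalar profile. Out of equilibrium a free energy may fail to be differentiable even in one dimension. This is called a Lagrangian phase transition. It was found in \cite{BDGJL} in the presence of a strong bulk field, and in \cite{BKP}, at the level of MFT, for systems driven only at the boundary.

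On the {\it microscopic} side, Carinci, Franceschini, Gabrielli, Giardin\`a and Tsagkarogiannis \cite{CFGGT} showed that the SNS of the harmonic model of spin $1/2$ is a mixture of product measures, whose hidden temperatures are order statistics of uniform variables. They suggested that models with constant diffusion and quadratic mobility are good candidates for such a structure. General spin and the large deviation principle were treated in \cite{CFFGR}. Hidden temperatures for the KMP model were constructed in \cite{DFG}, and the mechanism was developed further in \cite{GRT,vT}.

For several conserved quantities the closest results concern coloured particles. The free energy of the multispecies exclusion process was computed in \cite{Van}, and an integrable multispecies harmonic process was introduced in \cite{CFG}. There the non local structure is still scalar: the hidden parameters lie on the segment joining the two reservoirs. The extension of the known formulas to systems with several conserved quantities is listed as an open direction in \cite{SS}.

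In this paper each site carries an element of a symmetric cone, and two neighbours collide by redistributing their sum according to the microcanonical law. In the simplest physical example two cells pool their mass, momentum and energy, and split them uniformly at random among all admissible outcomes. The bonds are updated from left to right. For arbitrary reservoirs we give the invariant measure (Theorem \ref{th1}) and prove a full large deviation principle with an explicit rate functional (Theorem \ref{th2}). The auxiliary profile is now a curve of non commuting matrices. Together with Theorem \ref{th3}, these results show that the following three properties are equivalent:
\begin{itemize}
\item the two reservoirs are comparable in the order of the cone;
\item the SNS is a mixture of products of equilibrium marginals;
\item the free energy has no Lagrangian phase transition.
\end{itemize}
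In the scalar case the first property always holds, and we recover the measures of \cite{CFGGT,CFFGR} and the functional of \cite{BGL}. For the gas it fails under any shear at equal densities. To our knowledge this is the first SNS with long range correlations to be solved for a dynamics conserving mass, momentum and energy.

As to the method, for ordered reservoirs we follow the hidden temperature approach of \cite{DFG,GRT}, with the Euler integral of matrix argument as input. The main difficulty is that for other reservoirs there is no hidden process. We therefore rewrite the mixture as a marginal of a Gibbs measure, in which each reservoir is coupled to a single extensive variable, and we continue this measure analytically. The rewriting uses a matrix version of the Markov--Krein identity for Dirichlet means \cite{CR}, which also yields the large deviations. Two-layer representations and their analytic continuation are known in the asymmetric setting, see \cite{ED,BCY} and, for matrix valued polymers, \cite{BO}.

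\section{The exchange model on a symmetric cone}\label{sec2}

\subsection{The model}
Let $\V$ be a linear space of real symmetric matrices which contains the identity, is closed under squaring, and is simple as a Jordan algebra. Let $\Omega$ be the cone of its positive definite elements. We write $y<y'$ if $y'-y\in\Omega$ and $y\le y'$ if $y'-y\in\overline\Omega$. We call $y,y'$ {\it comparable} if $y\le y'$ or $y'\le y$. Scalars are identified with multiples of the identity, and $\|\cdot\|$ is the operator norm.

Let $r$ be the rank of $\V$ and $\kappa=\dim\V/r$. For any matrix, $\tr$ is the trace normalized by $\tr 1=r$, and $\det$ is the power of the {\it absolute value} of the determinant that is homogeneous of degree $r$. We put $\la y,y'\ra=\tr(yy')$. The reader may keep two examples in mind.

{\it Matrices.} $\V$ consists of all real symmetric $r\times r$ matrices. The case $r=1$ is the scalar one.

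{\it The gas.} Take anticommuting real symmetric matrices $\gamma_0,\dots,\gamma_d$ with square $1$, where $d\geq1$. Encode a mass $m$, a momentum $\mathbf p\in\mathbb R^d$ and an energy $\mathcal E$ as
\[
z=\tfrac12(m+2\mathcal E)+\tfrac12(m-2\mathcal E)\gamma_0+\textstyle\sum_{i=1}^d p_i\gamma_i .
\]
Then $r=2$, $\Omega=\{m>0,\ \mathcal E>|\mathbf p|^2/2m\}$, and $\det z=2m\mathcal E-|\mathbf p|^2$ on $\Omega$.

We use the following facts from \cite[Chapters II--IV and VII]{FK}.
\begin{itemize}
\item[(F1)] $\V$ is stable under functional calculus. For $g\in\Omega$, the map $y\mapsto gyg$ is a bijection of $\Omega$ with Jacobian $(\det g)^{2\kappa}$. The inversion of $\Omega$ has Jacobian $(\det y)^{-2\kappa}$.
\item[(F2)] For $a>\kappa-1$ there is a measure $\lambda_a$ on $\Omega$, with density $\lambda_a(y)$ proportional to $(\det y)^{a-\kappa}$, such that $\int e^{-\la\beta,y\ra}\lambda_a(dy)=(\det\beta)^{-a}$ for $\beta\in\Omega$. In particular $\lambda_a*\lambda_{a'}=\lambda_{a+a'}$.
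\item[(F3)] Every element of $\V$ is a linear combination of a {\it frame}, that is, of mutually orthogonal projections $e_1,\dots,e_r\in\V$ of trace one. The automorphisms of $\V$ act transitively on frames. If $r\ge2$ and $c=e_1+e_2$, then $c\V c=\mathbb Rc\oplus E$, where $E$ is a Euclidean space of dimension at least two containing $e_1-e_2$, and $\xi^2=|\xi|^2c$ for $\xi\in E$.
\end{itemize}

Fix $a>\kappa-1$. The equilibrium marginal at temperature $T\in\Omega$ is the Wishart law
\[
\nu_T(dz)=(\det T)^{-a}e^{-\la T^{-1},z\ra}\lambda_a(dz).
\]
It has mean $aT$ and Laplace transform $\det(1+tT)^{-a}$. For $y<y'$ define the Beta law on $\{y<m<y'\}$ by
\[
\mathsf B_{a,a'}(y,y';dm)=\frac{\lambda_a(m-y)\,\lambda_{a'}(y'-m)}{\lambda_{a+a'}(y'-y)}\,dm .
\]

A configuration is $z=(z_1,\dots,z_N)\in\Omega^N$. In a {\it collision} on the bond $(x,x+1)$ the sum $s=z_x+z_{x+1}$ is kept, and $z_x$ is resampled from $\mathsf B_{a,a}(0,s;\cdot)$. This is the conditional law given the sum under $\nu_T\otimes\nu_T$, for any $T$. For $a=\kappa$ it is the uniform law, as in the KMP model.

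The reservoirs have arbitrary temperatures $T_A,T_B\in\Omega$. One step of the Markov chain is as follows. First $z_1$ is replaced by a fresh sample of $\nu_{T_A}$, and a ghost site $N+1$ receives a fresh sample of $\nu_{T_B}$. Then the bonds $(1,2),\dots,(N,N+1)$ collide in this order, and the ghost is discarded. Other update rules are discussed in Section \ref{sec7}. We write
\[
\beta_A=T_A^{-1},\qquad \beta_B=T_B^{-1},\qquad \omega=\beta_A-\beta_B,\qquad \Delta=T_B-T_A .
\]
The model is covariant under the congruences $z\mapsto gzg$, $T\mapsto gTg$, with $g\in\Omega$.

\subsection{Invariant measure}
Given $0=S_0<S_1<\dots<S_N$, set $W_0=0$ and sample successively $W_x$ from $\mathsf B_{a,xa}(W_{x-1},S_x;\cdot)$. Let $\mathsf K_S$ be the law of $W=W_N$. It is carried by $\{0<W<S_N\}$ and does not depend on the reservoirs. For $z,y\in\Omega^N$ put $S_x=\sum_{j\le x}(z_j+y_j)$ and define
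\begin{multline}\label{twolayer}
\mathbb P_N(dz,dy,dW)=\det(\beta_A\beta_B)^{aN}\,e^{-\la\beta_A,W\ra-\la\beta_B,S_N-W\ra}\\
\times\mathsf K_S(dW)\prod_{x=1}^N\lambda_a(dz_x)\lambda_a(dy_x).
\end{multline}
When $T_A<T_B$ we also set $T_0=T_A$, $T_{N+1}=T_B$, and define the Dirichlet bridge on $\{T_A<T_1<\dots<T_N<T_B\}$ by
\[
\mathsf D(d\underline T)=\frac{\prod_{x=0}^N\lambda_a(T_{x+1}-T_x)}{\lambda_{(N+1)a}(\Delta)}\,dT_1\cdots dT_N .
\]
A {\it mixture} is a measure $\int \mathsf m(d\underline T)\bigotimes_{x}\nu_{T_x}$, where $\mathsf m$ is a probability measure on $\Omega^N$.

\begin{theorem}\label{th1}
Let $N\ge1$ and $T_A,T_B\in\Omega$. The chain has a unique invariant probability measure $\mu_N$, and converges to it in total variation from every configuration. Moreover:
\begin{itemize}
\item[(i)] $\mathbb P_N$ is a probability measure, and $\mu_N$ is its $z$-marginal;
\item[(ii)] if $T_A<T_B$, then $\mu_N$ is the mixture with $\mathsf m=\mathsf D$;
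\item[(iii)] $\mu_N$ is a mixture if and only if $T_A$ and $T_B$ are comparable.
\end{itemize}
\end{theorem}

For $r=a=1$ the measure in (ii) is the one found in \cite{CFGGT} for the integrable heat conduction model.

\section{Proof of Theorem \ref{th1}}\label{sec3}

Given the two fresh samples, the new configuration $z'$ has a density. This density is positive whenever $z_1'+\dots+z_N'$ is smaller than the sample from the left reservoir. Hence all transition probabilities are equivalent to Lebesgue measure on $\Omega^N$. By Doob's theorem \cite{KS}, an invariant probability of such a chain is unique and attracts every initial condition in total variation. It remains to construct one.

\subsection{The case $N=1$}
For $0<y<y'$, the identity $y'-y=y(y^{-1}-y'^{-1})y'$ gives
\begin{equation}\label{inv}
\lambda_a(y'-y)=\lambda_a(y^{-1}-y'^{-1})\,(\det y\,\det y')^{a-\kappa}.
\end{equation}
By \eqref{inv} and (F1), inversion maps the measure
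\[
(\det y)^{a'}(\det y')^{a}(\det m)^{-a-a'}\,\mathsf B_{a,a'}(y,y';dm)
\]
to $\mathsf B_{a',a}(y'^{-1},y^{-1};\cdot)$, which has mass one. After a translation we obtain the classical Euler integral: for $0\le y<y'$ and $\pi\in\Omega$,
\begin{equation}\label{euler}
\int\mathsf B_{a,a'}(y,y';dm)\,\det(\pi+m)^{-a-a'}=\det(\pi+y)^{-a'}\det(\pi+y')^{-a}.
\end{equation}

Take $a'=a$, $\pi=t^{-1}$ and $T<T'$. In terms of Laplace transforms, \eqref{euler} says that $\nu_T*\nu_{T'}=\int\mathsf B_{a,a}(T,T';dm)\,\nu_m*\nu_m$. The outcome of a collision depends only on the sum, and a collision preserves $\nu_m\otimes\nu_m$. Therefore it acts as
\begin{equation}\label{collision}
\nu_T\otimes\nu_{T'}\longmapsto\int\mathsf B_{a,a}(T,T';dm)\,\nu_m\otimes\nu_m ,
\end{equation}
and it maps $\nu_{T'}\otimes\nu_T$ to the same measure. For $N=1$ this proves (ii).

\subsection{The general case}
Let $T_A<T_B$, and start from $\bigotimes_x\nu_{T_x}$ with increasing temperatures. By \eqref{collision} and induction, just before the collision on $(x,x+1)$ the sites are conditionally independent, with temperatures
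\[
T_1',\dots,T_{x-1}',\ T_{x-1}',\ T_{x+1},\dots,T_{N+1},\qquad T_0':=T_A .
\]
The collision gives the sites $x$ and $x+1$ a common temperature $T_x'$ with law $\mathsf B_{a,a}(T'_{x-1},T_{x+1};\cdot)$. This is the conditional law under $\mathsf D$ of the $x$-th coordinate given the others. Thus one step of the chain acts on the temperatures as one sweep of the Gibbs sampler of $\mathsf D$. This proves (ii). The same argument applies to $T_A>T_B$, with a decreasing bridge.

We turn to (i). Applying \eqref{euler} at each step of the definition of $W$, we get
\begin{equation}\label{MK}
\int\mathsf K_S(dW)\,\det(\pi+W)^{-(N+1)a}=\prod_{x=0}^N\det(\pi+S_x)^{-a},\qquad\pi\in\Omega .
\end{equation}
For $\omega\in\Omega$, let $d_0,\dots,d_N$ be the increments of a Dirichlet bridge from $0$ to $\omega$. We claim that
\begin{equation}\label{dual}
\E\,e^{-\sum_{x=0}^N\la d_x,S_x\ra}=\int\mathsf K_S(dW)\,e^{-\la\omega,W\ra}.
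\end{equation}
Indeed, both sides are continuous in $\omega$. Integrated against $e^{-\la\pi,\omega\ra}\lambda_{(N+1)a}(d\omega)$ they give, by (F2), the two sides of \eqref{MK}. The claim follows from the uniqueness of Laplace transforms.

Suppose again that $T_A<T_B$, and consider the probability measure
\begin{equation}\label{copies}
\int\mathsf D(d\underline T)\prod_{x=1}^N\nu_{T_x}(dz_x)\,\nu_{T_x}(dy_x).
\end{equation}
Change variables to $\beta_x=T_x^{-1}$. By \eqref{inv} and (F1), $\mathsf D$ becomes
\[
\det(\beta_A\beta_B)^{aN}\prod_{x=1}^N(\det\beta_x)^{-2a}
\]
times the decreasing Dirichlet bridge from $\beta_A$ to $\beta_B$. The factors $(\det\beta_x)^{-2a}$ cancel the normalizations of the Wishart laws. With $d_x=\beta_x-\beta_{x+1}$, summation by parts gives
\[
\sum_{x=1}^N\la\beta_x,z_x+y_x\ra=\la\beta_B,S_N\ra+\sum_{x=0}^N\la d_x,S_x\ra .
\]
By \eqref{dual}, the measure \eqref{copies} is therefore the $(z,y)$-marginal of $\mathbb P_N$. So (i) holds when $T_A<T_B$.

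Now let the reservoirs be arbitrary. If $b>0$ is a scalar with $\beta_A,\beta_B\ge b$, the exponential in \eqref{twolayer} is at most $e^{-b\tr S_N}$. Hence $\mathbb P_N$ is finite. Let $P$ be the transition operator and $f$ a bounded measurable function of $z$. Up to powers of $\det(\beta_A\beta_B)$, the quantities $\mathbb P_N(f)$ and $\mathbb P_N(Pf)$ are absolutely convergent Laplace transforms in $(\beta_A,\beta_B)$. They are therefore real analytic on the connected set $\Omega^2$. The identities $\mathbb P_N(1)=1$ and $\mathbb P_N(Pf)=\mathbb P_N(f)$ hold on the open subset $\{\beta_A>\beta_B\}$, hence everywhere. This proves (i). It also shows that all moments of $\mu_N$ are finite and analytic in the reservoirs.

\subsection{Mixtures}
Comparable reservoirs are limits of strictly ordered ones. Along such a sequence the mixing measures stay in a compact subset of $\Omega^N$, and $\mu_N$ is continuous in the reservoirs by (i). So the limit is a mixture.

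For the converse, let $r\ge2$. The linear map $q\mapsto\big(T\mapsto\int q\,d\nu_T\big)$ sends the space of quadratic forms on $\V$ into itself. It is injective by uniqueness of Laplace transforms. Hence for each $h\in\V$ there is a quadratic form $q_h$ with $\int q_h\,d\nu_T=\la h,T\ra^2$ for all $T$. Every mixture with finite second moments gives $q_h(z_1)$ a non negative mean.

If $T_A<T_B$, then under $\mathsf D$ we have $T_1=T_A+\Delta^{1/2}B\Delta^{1/2}$, where $B$ has law $\mathsf B_{a,Na}(0,1;\cdot)$. This law has mean $1/(N+1)$ and is invariant under automorphisms. By (F3), the variance of $\la k,B\ra$ is a symmetric quadratic form in the eigenvalues of $k$, say $\alpha\tr(k^2)+\alpha'(\tr k)^2$. Taking $k\ne0$ with $\tr k=0$ shows that $\alpha>0$. Consequently
\begin{equation}\label{second}
\mu_N\big(q_h(z_1)\big)=\Big\la h,T_A+\frac{\Delta}{N+1}\Big\ra^2+\alpha\tr(h\Delta h\Delta)+\alpha'\la h,\Delta\ra^2 .
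\end{equation}
By analyticity \eqref{second} holds for all reservoirs. If they are not comparable, we may assume after a congruence that $T_A=1$ and $\Delta=\sum_i\Delta_ie_i$ with $\Delta_1>0>\Delta_2$. Choose a unit vector $h\in E$ orthogonal to $e_1-e_2$. Then $he_1h=e_2$, $he_2h=e_1$ and $\la h,e_i\ra=0$ for all $i$. So \eqref{second} equals $2\alpha\Delta_1\Delta_2<0$, and $\mu_N$ is not a mixture. The proof of Theorem \ref{th1} is complete.

\section{The non equilibrium free energy}\label{sec4}

\subsection{Large deviations}
Let $\mathcal M$ be the set of finite $\overline\Omega$-valued measures on $[0,1]$, with the weak topology. The empirical profile is
\[
\rho_N=\frac1{aN}\sum_{x=1}^Nz_x\,\delta_{x/N}\in\mathcal M .
\]
We identify absolutely continuous measures with their densities. We denote by $\mathcal C$ the set of continuous profiles $[0,1]\to\Omega$, with the uniform norm. The entropy of $\rho\in\mathcal M$ is defined from its absolutely continuous part:
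\[
\mathcal S(\rho)=\int_0^1\big[r+\log\det\rho_{ac}(u)\big]du\in[-\infty,\infty).
\]

For $\zeta\in\mathcal M$ write $S(u)=\zeta([0,u])$ and $\Sigma=S(1)$, and suppose that $\Sigma\in\Omega$. We call $t\in\V$ {\it admissible} if $t>-\Sigma^{-1}$. Equivalently, $1+ts$ is invertible for all $s$ in the order interval $[0,\Sigma]$. For $w\in[0,\Sigma]$ set
\begin{align*}
\ell_\zeta(t,w)&=\int_0^1\log\det(1+tS(u))\,du-\log\det(1+tw),\\
I_\zeta(w)&=\sup_{t\ \mathrm{admissible}}\ell_\zeta(t,w)\ \ge0,\\
H(\zeta)&=\inf_{w\in[0,\Sigma]}\big\{\la\beta_A,w\ra+\la\beta_B,\Sigma-w\ra+I_\zeta(w)\big\}.
\end{align*}
Finally define
\begin{equation}\label{rate}
\mathcal I(\rho)=\inf_{\eta\in\mathcal M}\big\{H(\rho+\eta)-\mathcal S(\rho)-\mathcal S(\eta)\big\}-\log\det(\beta_A\beta_B).
\end{equation}
The expression in braces is $+\infty$ if one of the entropies is $-\infty$.

\begin{theorem}\label{th2}
Let $T_A,T_B\in\Omega$.
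\begin{itemize}
\item[(i)] Under $\mu_N$, the profile $\rho_N$ satisfies the large deviation principle in $\mathcal M$, with speed $aN$ and good rate functional $\mathcal I$.
\item[(ii)] For $\rho\in\mathcal C$, the problem
\begin{equation}\label{BVP}
T''=T'\,T^{-1}(T-\rho)\,T^{-1}\,T',\qquad T(0)=T_A,\quad T(1)=T_B,
\end{equation}
has a $C^2$ solution with values in $\Omega$, and $\mathcal I(\rho)$ is the minimum of $\mathcal G(\rho,T)$ over all such solutions. Here, if $T_B-T_A$ is invertible,
\begin{equation}\label{G}
\mathcal G(\rho,T)=\int_0^1\Big[\la T^{-1},\rho\ra-r-\log\frac{\det\rho}{\det T}-\log\frac{\det T'}{\det(T_B-T_A)}\Big]du .
\end{equation}
In general $\mathcal G$ is given by \eqref{Ggen} below.
\end{itemize}
\end{theorem}

\subsection{Phase transition}
We call a solution of \eqref{BVP} {\it optimal} if it attains the minimum in Theorem \ref{th2}.

\begin{theorem}\label{th3}
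\begin{itemize}
\item[(i)] If $T_A$ and $T_B$ are comparable, then \eqref{BVP} has exactly one solution $T$ for each $\rho\in\mathcal C$. The functional $\mathcal I$ is Fr\'echet differentiable on $\mathcal C$, with derivative $T^{-1}-\rho^{-1}$.
\item[(ii)] If $T_A$ and $T_B$ are not comparable, there is a smooth $\rho\in\mathcal C$, with $\rho(0)=T_A$ and $\rho(1)=T_B$, for which \eqref{BVP} has two distinct optimal solutions. At this profile $\mathcal I$ is not G\^ateaux differentiable.
\end{itemize}
\end{theorem}

Part (ii) has no threshold: the reservoirs may be arbitrarily close to each other. The singular profile that we construct is far from the typical one.

\section{Proof of Theorem \ref{th2}}\label{sec5}

\subsection{The law of $W$}
For admissible $t$ and $s\in[0,\Sigma]$ put $\phi_t(s)=s(1+ts)^{-1}$. Since $\phi_t(s)=(s^{-1}+t)^{-1}$ for $s>0$, this is a strictly increasing homeomorphism of $[0,\Sigma]$ onto $[0,\phi_t(\Sigma)]$. We have
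\begin{equation}\label{mob}
1+(t+h)s=(1+h\phi_t(s))(1+ts),\qquad (1+ts)^{-1}=1-t\phi_t(s).
\end{equation}
The gradient of $\log\det(1+ts)$ is $\phi_t(s)$ in the variable $t$, and is $(1+ts)^{-1}t\in\V$ in the variable $s$. We say that $\zeta$ is {\it regular} if it has a density lying between two positive scalars.

\begin{lemma}\label{lemI}
\begin{itemize}
\item[(a)] On $\{\Sigma\in\Omega\}$, the function $I_\zeta(w)$ is jointly lower semicontinuous and $H$ is continuous. If $\epsilon\Sigma\le w\le(1-\epsilon)\Sigma$, then $I_\zeta(w)\le r\log(1/\epsilon)$.
\item[(b)] Let $\zeta$ be regular. Then $I_\zeta=+\infty$ on the boundary of $[0,\Sigma]$. For $0<w<\Sigma$ the supremum defining $I_\zeta(w)$ is attained at exactly one point. This point is the only admissible solution $t$ of
\begin{equation}\label{crit}
\phi_t(w)=\int_0^1\phi_t(S(u))\,du .
\end{equation}
Directional derivatives of $I_\zeta(w)$, in $w$ and along segments of regular measures, are those of $\ell_\zeta(t,w)$ with this $t$ frozen.
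\end{itemize}
\end{lemma}

\begin{proof}
Put $\hat s=2\Sigma^{-1/2}s\Sigma^{-1/2}-1$, $\tilde t=\Sigma^{1/2}t\Sigma^{1/2}$ and $v=\tilde t(2+\tilde t)^{-1}$. Then $s\in[0,\Sigma]$ means $\|\hat s\|\le1$, and admissibility means $\|v\|<1$. Since $\det(1+ts)=\det(1+\tilde t/2)\det(1+\hat sv)$, we have
\[
\ell_\zeta(t,w)=f(v):=\int_0^1\log\det(1+\hat S(u)v)\,du-\log\det(1+\hat wv).
\]

(a) The bound on $I_\zeta$ follows from $\|\hat w\|\le1-2\epsilon$. Weak convergence of $\zeta$ implies convergence of $\Sigma$, and of $S(u)$ for almost every $u$. So $f$ is jointly continuous in $(\zeta,\hat w,v)$ for $\|v\|<1$. Hence $I$ is lower semicontinuous, and by compactness so is $H$.

For $|\lambda|\le1$ and $0<\theta<1$,
\[
|1+\theta\lambda|^2=\theta|1+\lambda|^2+(1-\theta)(1-\theta|\lambda|^2)\ge\theta|1+\lambda|^2 .
\]
Applied to the eigenvalues of $\hat sv$, this gives
\begin{equation}\label{shrink}
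\det(1+\theta\hat sv)\ge\theta^{r/2}\det(1+\hat sv).
\end{equation}
With $\hat s=\hat w$, it shows that replacing $\hat w$ by $\theta\hat w$ increases $I$ by at most $\frac r2\log\frac1\theta$. So the infimum defining $H$ may be restricted to $\|\hat w\|<1$. For such a fixed $\hat w$, \eqref{shrink} with $\hat s=\hat S(u)$ shows that $\sup_{\|v\|\le\theta}f$ converges to $\sup_{\|v\|<1}f$ as $\theta\uparrow1$, uniformly in $\zeta$. The latter is thus continuous in $\zeta$. Hence $H$ is an infimum of continuous functions, and is also upper semicontinuous.

(b) By regularity, $1+\hat S(u)$ lies between two positive multiples of $u$, and $1-\hat S(u)$ between two positive multiples of $1-u$. So $\log\det(1+\hat S(u)v)$ has an integrable bound, uniformly in $\|v\|\le1$. If $\hat w$ has an eigenvalue $\mp1$, letting $v\to\pm1$ gives $I_\zeta(w)=+\infty$.

If $\|\hat w\|<1$, then $f$ is continuous on the closed ball $\|v\|\le1$. We show that its maximum is not on the boundary. Let $\|v\|=1$, so that $vy=\pm y$ for some vector $y\ne0$, and let $\theta\in(\frac12,1)$. Then
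\[
\theta\frac{d}{d\theta}f(\theta v)=-\int_0^1\tr\,(1+\theta\hat Sv)^{-1}\,du+O(1).
\]
The matrix $(1+\theta\hat Sv)^{-1}$ has positive definite symmetric part, so its trace dominates a fixed multiple of each of its Rayleigh quotients. At the vector $(1+\theta\hat Sv)y=(1\pm\theta\hat S)y$ the quotient is at least $\|1\pm\theta\hat S\|^{-1}$. This norm is at most $1-\theta+Cu$ or $1-\theta+C(1-u)$, according to the sign. So the derivative tends to $-\infty$ as $\theta\uparrow1$. The maximum is therefore interior, and it satisfies \eqref{crit}.

Next let $t$ solve \eqref{crit}, and let $t+h$ be admissible with $h\ne0$. Put $\tilde S=\phi_t(S)$ and $g(s)=\log\det(1+hs)$, which is smooth on $[0,\phi_t(\Sigma)]$. By \eqref{mob},
\[
\ell_\zeta(t+h,w)-\ell_\zeta(t,w)=\int_0^1g(\tilde S)\,du-g\Big(\int_0^1\tilde S\,du\Big).
\]
The second derivative of $g$ in a direction $k\in\Omega$ is $-\tr\big[(k^{1/2}(1+hs)^{-1}hk^{1/2})^2\big]<0$. The running mean $A(u)=u^{-1}\int_0^u\tilde S$ satisfies $A<\tilde S$, because $\tilde S$ is strictly increasing. Strict concavity along the segment from $A$ to $\tilde S$ gives
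\[
\big(u\,g(A)\big)'=g(A)+\la\nabla g(A),\tilde S-A\ra>g(\tilde S).
\]
Integrating in $u$, we see that $t$ is the strict global maximizer.

Finally, the integrable bound above is uniform along segments of regular measures. So the unique maximizer depends continuously on the data. The last assertion then follows from the envelope theorem.
\end{proof}

For a given $(z,y)$ put $\zeta_N=\frac1{aN}\sum_x(z_x+y_x)\delta_{x/N}$ and
\[
H_N=-\frac1{aN}\log\int\mathsf K_S(dW)\,e^{-\la\beta_A,W\ra-\la\beta_B,S_N-W\ra}.
\]

\begin{lemma}\label{lemH}
Suppose that $\zeta_N\to\zeta$ along some sequence, with $\Sigma\in\Omega$. Then $\liminf H_N\ge H(\zeta)$. If $\zeta$ is regular, then $H_N\to H(\zeta)$.
\end{lemma}

\begin{proof}
Let $s_x=S_x/aN$, and let $w_N=W/aN\in[0,s_N]$ with $W$ distributed according to $\mathsf K_S$. By \eqref{MK},
\begin{equation}\label{MKt}
\E\det(1+tw_N)^{-(N+1)a}=\prod_{x=0}^N\det(1+ts_x)^{-a}
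\end{equation}
for $t\in\Omega$, and hence for all $t>-s_N^{-1}$ by analyticity. Every admissible $t$ has this property for large $N$. Chebyshev's inequality gives, for $w\in[0,\Sigma]$,
\[
\lim_{\epsilon\downarrow0}\limsup_N\frac1{aN}\log\mathrm{Prob}(\|w_N-w\|<\epsilon)\le-\ell_\zeta(t,w).
\]
Optimizing over $t$ and covering $[0,\Sigma]$ by finitely many small balls proves the first claim.

Let $\zeta$ be regular and $0<w<\Sigma$, and let $t$ solve \eqref{crit}. Denote by $\tilde\E$ the expectation tilted by $\det(1+tw_N)^{-(N+1)a}$. Fix $h\in\V$, apply \eqref{MKt} at $t+h/((N+1)a)$, and use \eqref{mob}. Since $\phi_t(w_N)$ is bounded, we obtain
\[
\lim_N\tilde\E\,e^{-\la h,\phi_t(w_N)\ra}=e^{-\la h,\int_0^1\phi_t(S)du\ra}=e^{-\la h,\phi_t(w)\ra}.
\]
Thus $w_N\to w$ in probability under the tilted law. Undoing the tilt, every ball centered at $w$ has probability at least $\exp\{-aN[I_\zeta(w)+o(1)]\}$. Since $I_\zeta$ is infinite on the boundary of $[0,\Sigma]$, this gives $\limsup H_N\le H(\zeta)$.
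\end{proof}

\subsection{The large deviation principle}
We use a theorem of Najim \cite{Naj}. Let $Z_x$ be i.i.d.\ vectors with some exponential moment and log-Laplace transform $\Lambda$. Then $N^{-1}\sum_xZ_x\delta_{x/N}$ satisfies the large deviation principle in the weak topology, at speed $N$. The rate functional is good, and is the sum of two terms: the integral of $\Lambda^*$ on the absolutely continuous part, and the integral of the support function of $\{\Lambda<\infty\}$ on the singular part.

Fix a scalar $b>0$ with $\beta_A,\beta_B\ge b$. As a reference, let all $z_x$ and $y_x$ be independent with law $\nu_{1/b}$. Let $\eta_N$ be the empirical profile of $y$. By the theorem just quoted, $(\rho_N,\eta_N)$ has, at speed $aN$, the good rate functional $J(\rho)+J(\eta)$, where
\[
J(\rho)=b\tr\rho([0,1])-\mathcal S(\rho)-r\log b .
\]
The density of the $(z,y)$-marginal of $\mathbb P_N$ with respect to the reference is
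\begin{equation}\label{RN}
\exp\Big\{-aN\big[H_N-b\tr\zeta_N([0,1])+2r\log b-\log\det(\beta_A\beta_B)\big]\Big\}.
\end{equation}
Since $H_N\ge b\tr\zeta_N([0,1])$, this density is at most $e^{CN}$. So $(\rho_N,\eta_N)$ is exponentially tight under $\mathbb P_N$. Put
\[
\mathcal J(\rho,\eta)=H(\rho+\eta)-\mathcal S(\rho)-\mathcal S(\eta)-\log\det(\beta_A\beta_B).
\]
This functional is bounded below by $J(\rho)+J(\eta)-C$. By Lemma \ref{lemI}(a) it is a good rate functional.

Lemma \ref{lemH} and \eqref{RN} give the upper bound with rate $\mathcal J$ for small neighbourhoods of any pair whose total mass lies in $\Omega$. For the other pairs the reference rate is infinite, and the bound $e^{CN}$ suffices. They also give the lower bound for neighbourhoods of any pair in $\mathcal C\times\mathcal C$.

To extend the lower bound, let $\mathcal J(\rho,\eta)<\infty$. Smooth $\rho$ and $\eta$ with the Neumann heat kernel of $[0,1]$ at time $\epsilon$. The resulting profiles $\rho^\epsilon,\eta^\epsilon$ belong to $\mathcal C$ and converge weakly to $\rho,\eta$. By Jensen's inequality their entropies are not smaller. As $H$ is continuous, $\limsup\mathcal J(\rho^\epsilon,\eta^\epsilon)\le\mathcal J(\rho,\eta)$. Hence the pair satisfies the large deviation principle with rate $\mathcal J$, and (i) follows by contraction.

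\subsection{Continuous profiles}\label{sec53}
Fix $\rho\in\mathcal C$ and a scalar $\sigma>0$ with $\rho\ge\sigma$. From now on $S$ and $\Sigma$ refer to $\zeta=\rho+\eta$. We have to minimize
\[
\Phi(\eta,w)=\la\beta_A,w\ra+\la\beta_B,\Sigma-w\ra+I_{\rho+\eta}(w)-\mathcal S(\eta).
\]
In terms of $\beta=T^{-1}$, the problem \eqref{BVP} reads
\begin{equation}\label{ODE}
\beta''=\beta'(\rho+\beta^{-1})\beta',\qquad\beta(0)=\beta_A,\quad\beta(1)=\beta_B .
\end{equation}

\smallskip
{\it Every solution gives a competitor.} Let $\beta$ solve \eqref{ODE}, and put $\eta=\beta^{-1}$, $R=-\beta'$ and $t=R(0)$. Then $R'=-RS'R$. The matrix $Q=(1+tS)R-t$ solves $Q'=-QS'R$ with $Q(0)=0$, so it vanishes. Hence $(1+tS)(1-RS)=1$. The eigenvalues of $1+S^{1/2}tS^{1/2}$ start from $1$ and never vanish, so $t$ is admissible. Moreover $U=(1+tS)^{-1}$ satisfies
\[
R=Ut,\qquad U'=\beta'(\rho+\beta^{-1})U,\qquad U(0)=1 .
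\]
Define $w$ by \eqref{crit}. Then $0<w<\Sigma$, and $I_{\rho+\eta}(w)=\ell_{\rho+\eta}(t,w)$ by Lemma \ref{lemI}(b). By \eqref{mob},
\begin{equation}\label{wU}
(1+tw)^{-1}=\int_0^1U\,du,\qquad (1+tw)^{-1}t=\int_0^1R\,du=\omega .
\end{equation}
It follows that $\la\omega,w\ra=\la t,\phi_t(w)\ra=\int\la R,S\ra$. Integrating by parts,
\[
\la\beta_B,\Sigma\ra+\la\omega,w\ra=\int_0^1\la\beta,S'\ra\,du=r+\int_0^1\la\beta,\rho\ra\,du .
\]
Thus $\Phi(\eta,w)-\mathcal S(\rho)-\log\det(\beta_A\beta_B)$ equals
\begin{equation}\label{Ggen}
\mathcal G(\rho,T):=\int_0^1\Big[\la\beta,\rho\ra-r+\log\frac{\det\beta}{\det\rho\,\det U}\Big]du+\log\frac{\det\int_0^1U\,du}{\det(\beta_A\beta_B)} .
\end{equation}
In particular $\mathcal I(\rho)\le\mathcal G(\rho,T)$. If $\Delta$ is invertible, so are $\omega$ and $t$. In that case $U=-\beta't^{-1}$, $\beta'=-\beta T'\beta$ and $\omega=\beta_A\Delta\beta_B$, and \eqref{Ggen} reduces to \eqref{G}.

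\smallskip
{\it The infimum is attained at a solution.} For $L\ge1$ let $\mathcal M_L$ be the compact set of measures with density at most $L$. By lower semicontinuity, $\Phi$ has a minimizer $(\eta,w)$ subject to $\eta\in\mathcal M_L$. We have $\Phi\ge\frac b2\int\tr\eta-C$. Comparison with $\eta=1$ therefore gives
\begin{equation}\label{apriori}
\int_0^1\tr\eta\,du\le C_0,
\end{equation}
with $C_0$ independent of $L$.

The measure $\rho+\eta$ is regular, so $0<w<\Sigma$. Let $t$ solve \eqref{crit}, and set
\[
R=(1+tS)^{-1}t,\qquad\beta(u)=\beta_B+\int_u^1R .
\]
Stationarity in $w$ gives $\omega=(1+tw)^{-1}t$. By \eqref{crit} and \eqref{mob} this equals $\int_0^1R$, so $\beta(0)=\beta_A$. The derivative of $\Phi+\mathcal S$ in the direction $\tilde\eta-\eta$ is $\int\la\beta,\tilde\eta-\eta\ra$. Since $\mathcal S$ is concave, $\eta$ minimizes $\int\la\beta,\tilde\eta\ra-\mathcal S(\tilde\eta)$ over $\tilde\eta\in\mathcal M_L$. Minimizing pointwise we find
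\begin{equation}\label{trunc}
\eta=\big(\max\{\beta,1/L\}\big)^{-1}
\end{equation}
in the sense of functional calculus.

We show that the truncation is inactive for large $L$. Almost everywhere $R'=-R(\rho+\eta)R\le-\sigma R^2$. So the largest and the smallest eigenvalue of $R$ both satisfy $\lambda'\le-\sigma\lambda^2$. Since they are finite on $[0,1]$,
\[
-\frac1{\sigma(1-u)}\le R(u)\le\frac1{\sigma u}.
\]
Suppose that $\beta(u_0)$ has an eigenvalue at most $\epsilon$, where $\epsilon\ge1/L$ and $u_0\le\frac12$. As $\beta'\le4/\sigma$ on $[0,\frac34]$, the matrix $\beta(u_0+s)$ has an eigenvalue at most $\epsilon+4s/\sigma$ for $0\le s\le\frac14$. By \eqref{trunc},
\[
\int_0^1\tr\eta\,du\ge\frac\sigma4\log\Big(1+\frac1{\sigma\epsilon}\Big).
\]
The same holds if $u_0\ge\frac12$, using $\beta'\ge-4/\sigma$ on $[\frac14,1]$. For a small enough $\epsilon=1/L_0$ this contradicts \eqref{apriori}.

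Hence for all $L\ge L_0$ we have $\beta>1/L_0$ and $\eta=\beta^{-1}\in\mathcal M_{L_0}$. So $\beta$ solves \eqref{ODE}, and $(\eta,w)$ is the competitor associated with it. The constrained minimum does not depend on $L\ge L_0$. By the smoothing argument above, it equals the unconstrained infimum. This completes the proof of Theorem \ref{th2}.

\smallskip
We record a consequence for later use. Call {\it optimal pair} a minimizer $(\eta,w)$ of $\Phi$ in which $\eta$ has a bounded density. Optimal pairs correspond bijectively to optimal solutions, and the constant $L_0$ is locally uniform in $\rho\in\mathcal C$. By Lemma \ref{lemI}(a), $\Phi$ is jointly lower semicontinuous, and its infimum is upper semicontinuous in $\rho$. Therefore:
\begin{itemize}
\item[(C)] If $\rho_k\to\rho$ in $\mathcal C$, any sequence of optimal pairs for $\rho_k$ has a subsequence converging to an optimal pair for $\rho$.
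\end{itemize}

\section{Proof of Theorem \ref{th3}}\label{sec6}

\subsection{Differentiability}
We first show that $\mathcal I$ is differentiable at $\rho$ exactly when the optimal solution is unique. Let $\beta$ be optimal for $\rho$. By \eqref{ODE} we have $\beta''\ge0$, so $1/L_0\le\beta\le\beta_A+\beta_B$. For $\tilde\rho$ close to $\rho$, use $\eta=\beta^{-1}+\rho-\tilde\rho$ in the formula \eqref{rate} for $\mathcal I(\tilde\rho)$. This leaves the argument of $H$ unchanged. Expanding the two entropies gives
\begin{equation}\label{super}
\mathcal I(\tilde\rho)\le\mathcal I(\rho)+\int_0^1\la\beta-\rho^{-1},\tilde\rho-\rho\ra\,du+C\|\tilde\rho-\rho\|_\infty^2,
\end{equation}
with $C$ locally uniform. Two distinct optimal solutions give two distinct supergradients, which excludes G\^ateaux differentiability.

Suppose instead that $\beta$ is unique, and let $\beta_k$ be optimal for $\rho_k\to\rho$. The paths $\beta_k$ are convex and bounded above and below, hence precompact for pointwise convergence. By (C) they converge to $\beta$ in $L^1$. Using \eqref{super} both at $\rho$ and at $\rho_k$, we obtain Fr\'echet differentiability, with derivative $\beta-\rho^{-1}$.

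\subsection{Comparable reservoirs}
Up to the reflection $u\mapsto1-u$ in \eqref{ODE}, we may assume $\omega\ge0$. Let $\beta$ be a solution, and use the notation of Section \ref{sec53}. The symmetric matrices $(1+ts)^{-1}t$, with $s\in[0,\Sigma]$, form a connected family and have the same kernel. So they have the same signature. The family contains every $-\beta'(u)$ and, by \eqref{wU}, also $\omega$. Thus $\beta'\le0$ and $\ker\beta'=\ker\omega$.

Assume first $\omega>0$. Then every solution is a critical point of
\[
G(\beta)=\int_0^1\big[\la\beta,\rho\ra+\log\det\beta-\log\det(-\beta')\big]du
\]
among positive definite $C^1$ paths with $\beta'<0$ and the given endpoints. Let $A\ne B$ be two such paths. Let $M$ be their pointwise geometric mean, that is, the positive solution of $MA^{-1}M=B$. We recall from \cite{Bha} that $\det M=(\det A\det B)^{1/2}$, and that $M\le(A+B)/2$ with equality only if $A=B$.

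Fix $u$. After a constant congruence we may suppose that $M=1$ and $A=B^{-1}$ at $u$. Differentiating the equation for $M$ gives
\[
M'B+BM'=B'+BA'B<0 .
\]
By Lyapunov's theorem $M'<0$. The Ostrowski--Taussky inequality \cite{HJ} states that the determinant of a matrix with positive definite symmetric part is at least that of the symmetric part. Together with the concavity of $\log\det$, it yields
\[
\det(-M'B)\ge\det\frac{-B'-BA'B}2\ge\big(\det(-A')\det(-B')\big)^{1/2}\det B .
\]
Hence $\det(-M')^2\ge\det(-A')\det(-B')$, an inequality which is invariant under congruences. We conclude that
\begin{equation}\label{midpoint}
G(M)<\tfrac12\big(G(A)+G(B)\big).
\end{equation}
The paths $A_s=A^{1/2}(A^{-1/2}BA^{-1/2})^sA^{1/2}$ depend smoothly on $s$ in the $C^1$ norm, and $A_{s/2}$ is the geometric mean of $A$ and $A_s$. Iterating \eqref{midpoint},
\[
G(A_{2^{-k}})-G(A)\le2^{1-k}\big(G(M)-G(A)\big).
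\]
If $A$ is critical, letting $k\to\infty$ gives $G(M)\ge G(A)$. If $B$ is also critical, we get $G(M)\ge G(B)$ in the same way, contradicting \eqref{midpoint}. So the solution is unique.

If $\omega=0$, then $\beta$ is constant. If $\omega\ne0$ is singular, write all matrices in blocks according to the range and the kernel of $\omega$. Only the block $\beta_{11}$ depends on $u$. The Schur complement $((\beta^{-1})_{11})^{-1}$ differs from $\beta_{11}$ by a constant determined by $\beta_A$. It solves \eqref{ODE} with the profile $\rho_{11}$, has negative definite derivative, and has prescribed endpoints. The previous argument applies to it. This proves (i).

\subsection{Non comparable reservoirs}
We place a large amount of the conserved quantity near each boundary, along two orthogonal projections, and then rotate the projections slowly. The optimal $w$ first follows the rotation and then jumps away.

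By covariance under congruences, we may assume that $\beta_A$ and $\beta_B$ are diagonal in the same frame, with $\la\omega,e_1\ra=1$ and $\la\omega,e_2\ra=-1$. Let $\beta_*\in\Omega$ be their entrywise minimum. Then $\beta_A=\beta_*+\omega_+$ and $\beta_B=\beta_*+\omega_-$, where $\omega_\pm$ are the positive and negative parts of $\omega$.

Let $c=e_1+e_2$ and $\xi_0=e_1-e_2$, and let $\xi_1\in E$ be a unit vector orthogonal to $\xi_0$. For $M$ large and $0\le\theta\le M^{-1/3}$ put
\[
\xi=\xi_0\cos\theta+\xi_1\sin\theta,\qquad c_\pm=\tfrac12(c\pm\xi).
\]
Thus $c_\pm$ are orthogonal projections of trace one. Let $\varphi$ be a smooth probability density supported in $(0,1/M)$, let $\bar\rho(u)=(1-u)T_A+uT_B$, and define
\[
\rho_\theta(u)=\bar\rho(u)+M\varphi(u)\,c_-+M\varphi(1-u)\,c_+ .
\]
Below, all constants are independent of $M$ and $\theta$. For a pair $(\eta,w)$ write
\[
Y=\int_0^1(\bar\rho+\eta)\,du,\qquad\Sigma=Mc+Y,\qquad D=cwc-Mc_- .
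\]
With $I=I_{\rho_\theta+\eta}$, minimizing $\Phi$ is the same as minimizing
\[
\Psi=\Phi-M\la\beta_*,c\ra=\la\beta_*,Y\ra-\mathcal S(\eta)+\la\omega_+,w\ra+\la\omega_-,\Sigma-w\ra+I(w).
\]

{\it Two competitors.} Take $\eta=1$ and $w=\int_0^1S=Mc_-+O(1)$. Then $t=0$ solves \eqref{crit}, so $I(w)=0$. Since $\la e_1,c_-\ra=\la e_2,c_+\ra=\frac12(1-\cos\theta)$, we get
\begin{equation}\label{up1}
\min\Psi\le M(1-\cos\theta)+C .
\end{equation}
Take instead $\eta=1$ and $w=Me_2+Y/2$. The bound in Lemma \ref{lemI}(a) gives
\begin{equation}\label{up2}
\min\Psi\le r\log M+C .
\end{equation}

{\it A lower bound.} We have $\omega_+\ge e_1$ and $\omega_-\ge e_2$. Moreover
\[
\la e_1-c_+,w\ra+\la e_2-c_-,\Sigma-w\ra=M(1-\cos\theta)+\tfrac12\la\xi_0-\xi,2D-Y\ra ,
\]
and $\|\xi_0-\xi\|\le\theta$. Also $\la\beta_*,Y\ra-\mathcal S(\eta)\ge2\epsilon\tr Y-C$ for some $\epsilon>0$. So, for $M$ large, every pair with $\theta\|D\|\le1$ satisfies
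\begin{equation}\label{low}
\Psi\ge M(1-\cos\theta)-C+\epsilon\tr Y+\la c_+,w\ra+\la c_-,\Sigma-w\ra+I(w).
\end{equation}
The last four terms are non negative.

{\it A gap.} We claim that there is $C_2$ such that every optimal pair with $\theta\|D\|\le1$ has $\|D\|\le C_2$. For such a pair, \eqref{up1} and \eqref{low} give
\begin{equation}\label{four}
\tr Y+\la c_+,w\ra+\la c_-,\Sigma-w\ra+I(w)\le C_1 .
\end{equation}
Each $s\in c\V c$ can be written as $s=\la c_+,s\ra c_++\la c_-,s\ra c_-+s^\perp$, where $s^\perp\in E$ is orthogonal to $\xi$. The product of its two eigenvalues in $c\V c$ is
\[
\mathrm{d}(s)=\la c_+,s\ra\la c_-,s\ra-|s^\perp|^2 .
\]
By \eqref{four}, $\la c_\pm,D\ra=O(1)$. It remains to bound $D^\perp=(cwc)^\perp$.

Let $K=C_1+1$ and $\pi=K\xi-cwc$. For $s\in[0,\Sigma]$, \eqref{four} implies $\la c_+,\pi+csc\ra\ge1$ and $\la c_-,\pi+csc\ra\le-1$. Hence
\[
|\mathrm{d}(\pi+csc)|\ge1+|(csc)^\perp-D^\perp|^2 .
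\]
In particular $\pi$ has an inverse $t$ in $c\V c$, and
\[
\det(1+ts)=\frac{|\mathrm{d}(\pi+csc)|}{|\mathrm{d}(\pi)|}>0\qquad\text{for all }s\in[0,\Sigma].
\]
So $t$ is admissible. The large part of $S(u)$ is a combination of $c_+$ and $c_-$, and the rest is bounded by $Y$. Thus $(cS(u)c)^\perp=O(1)$ uniformly in $u$. Since $|\mathrm{d}(\pi+cwc)|=K^2$, we obtain
\[
C_1\ge I(w)\ge\ell_{\rho_\theta+\eta}(t,w)\ge\log\big(1+(|D^\perp|-C)_+^2\big)-2\log K .
\]
This bounds $D^\perp$ and proves the claim.

{\it Conclusion.} Fix $M$ large, with $M^{1/3}>C_2$. By the claim, for every $\theta\in[0,M^{-1/3}]$ each optimal pair is of one of two kinds: either $\|D\|\le C_2$, or $\|D\|\ge M^{1/3}$. At $\theta=0$ the claim shows that only the first kind occurs. At $\theta=M^{-1/3}$ only the second kind occurs. Indeed, for the first kind \eqref{low} would give $\Psi\ge M^{1/3}/3-C$, which contradicts \eqref{up2}.

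By (C), the set of $\theta$ admitting an optimal pair of a given kind is closed. These two closed sets are non empty and cover an interval, so they intersect. At a common point there are two optimal pairs, hence two optimal solutions, and $\mathcal I$ is not differentiable at $\rho_\theta$. The proof of Theorem \ref{th3} is complete.

\section{Some applications}\label{sec7}

First we compare the free energy with MFT. Let $\rho\in\mathcal C$ be of class $C^1$, with $\rho(0)=T_A$ and $\rho(1)=T_B$. Let $\beta$ solve \eqref{ODE}, and put $h=\beta-\rho^{-1}$. Then $\rho h'\rho-\rho'=\rho\beta'\rho$, and \eqref{ODE} gives
\[
\la h',\rho h'\rho-\rho'\ra=\tr(\rho\beta'\rho\beta')+\la\rho',\beta'\ra=\la\rho-\beta^{-1},\beta'\ra' .
\]
Since $\rho=\beta^{-1}$ at the endpoints,
\[
\int_0^1\la h',\rho h'\rho\ra\,du=\int_0^1\la h',\rho'\ra\,du .
\]
This is the stationary Hamilton--Jacobi equation of \cite{MFT} for constant diffusion and the quadratic mobility $k\mapsto\rho k\rho$. So $\mathcal I$ solves that equation at every such profile where it is differentiable. We do not prove a dynamical large deviation principle here; none was needed above.

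Next we consider the gas. Two reservoirs are comparable if and only if the differences of their mean values satisfy
\[
2\,(m_B-m_A)(\mathcal E_B-\mathcal E_A)\ge|\mathbf p_B-\mathbf p_A|^2 .
\]
The exchangeability of the increments of $\mathsf D$ and analytic continuation give, for all reservoirs, $\mu_N(z_x)=a\bar\rho(x/(N+1))$. In the same way, with the constants of \eqref{second} and for $x<x'$,
\[
\mathrm{Cov}\big(\la h,z_x\ra,\la h,z_{x'}\ra\big)=a^2\,\frac{x(N+1-x')}{N}\,\big[\alpha\tr(h\Delta h\Delta)+\alpha'\la h,\Delta\ra^2\big].
\]
Take walls with equal mass and energy, and with opposite velocities $\pm\mathbf v\ne0$. The internal energy $\mathcal E-|\mathbf p|^2/2m$ of the mean profile is then a concave parabola, which is the viscous heating of a Couette flow. For $d\ge2$, the components of the momentum orthogonal to $\mathbf v$ have negative long range correlations. These reservoirs are never comparable. So, however small $\mathbf v$ is, the SNS is not a mixture and its free energy is singular.

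Finally, the solution of the stationary problem does not depend on the sweep. Let $N\ge2$ and give each site an arrow, pointing left or right. A bond whose two arrows point at each other may collide, after which both arrows are reversed. An end site pointing at its reservoir may be refreshed, after which its arrow is reversed. Performing all allowed moves at rate one gives a nearest neighbour dynamics in continuous time, in which the arrows form an autonomous finite Markov chain.

Sample $(z,y)$ from $\mathbb P_{N-1}$ and, independently, $y_0$ from $\nu_{T_A}$ and $z_N$ from $\nu_{T_B}$. Given the arrows, place at site $x$ the variable $z_x$ if its arrow points left, and $y_{x-1}$ otherwise. For $T_A<T_B$, \eqref{copies} and \eqref{collision} show that every allowed move maps the law attached to the old arrows to the law attached to the new ones. By analyticity this holds for all reservoirs. Sampling the arrows from their own invariant law therefore gives an invariant measure of the continuous time dynamics.

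\end{document}
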